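\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{STEP #1.}}

\begin{document}
\title{Optimal gradient estimate and second order boundary profile for a Hamilton-Jacobi equation with degenerate diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Dirichlet problem for $\partial_tu-\Delta_pu=|\nabla u|^q$, with $q>p\ge2$, in an arbitrary bounded domain of class $C^{2+\alpha}$. We prove the estimate $|\nabla u|\le\kappa\delta^{-\beta}+C\delta^{\sigma}$, where $\delta$ is the distance to the boundary, $\beta=1/(q-p+1)$, and both the constant $\kappa$ and the exponent $\sigma>0$ are optimal. It follows from a two-sided second order expansion of $|\nabla u|$, valid uniformly up to the blow-up time. The second term involves the mean curvature of the boundary and the slope of the boundary data. The contribution of the slope changes sign at $p=3$. The resulting upper bound is attained, to second order, at every gradient blow-up point.
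\end{abstract}

\section{Introduction and main results}

We study the behavior near the boundary of the gradient of solutions of
\begin{equation}\label{pb}
\left\{
\begin{array}{ll}
\partial_tu-\mathrm{div}(|\nabla u|^{p-2}\nabla u)=|\nabla u|^q,& x\in\Omega,\ t>0,\\
u(x,t)=g(x),& x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x),& x\in\Omega.
\end{array}\right.
\end{equation}
Here $q>p\ge2$, and $\Omega\subset\mathbb R^N$, $N\ge2$, is a bounded domain of class $C^{2+\alpha}$ for some $\alpha>0$. The data satisfy
\[
g\in C^2(\overline\Omega),\qquad u_0\in W^{1,\infty}(\Omega),\qquad \|\nabla u_0\|_\infty\le M,\qquad u_0=g\ \text{ on }\partial\Omega .
\]
When $p=2$ we also take $u_0\in C^1(\overline\Omega)$. The problem has a unique maximal weak solution $u\in L^\infty_{loc}([0,T);W^{1,\infty}(\Omega))$, and if $T<\infty$ then $\|\nabla u(t)\|_\infty\to\infty$ as $t\to T$ (see \cite{A12} for $p>2$ and \cite{QS,SZ} for $p=2$). This is called gradient blow-up (GBU). It occurs for large data when $q>p$, and the restriction $q>p$ is necessary for it (see \cite{LS}). We set
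\[
\delta(x)=\mathrm{dist}(x,\partial\Omega),\qquad \beta=\frac1{q-p+1}\in(0,1),\qquad \kappa=\big((p-1)\beta\big)^\beta .
\]
The increasing one-dimensional steady states have derivatives $\kappa(\lambda+s)^{-\beta}$, $\lambda\ge0$.

When $p=2$, the estimate
\begin{equation}\label{old}
|\nabla u|\le C_1\delta^{-\beta}+C_2\qquad\text{in }\Omega\times(0,T)
\end{equation}
is due to Souplet and Zhang \cite{SZ}. For $g=0$, Filippucci, Pucci and Souplet \cite{FPS} showed that $C_1$ can be any number larger than $\kappa$. They also found the leading term of the profile near GBU points. Attouchi and Souplet \cite{AS20} reached the constant $\kappa$ itself, in the form
\begin{equation}\label{AS}
|\nabla u|\le\kappa\delta^{-\beta}(1+C\delta^{\mu}).
\end{equation}
Their result holds for $\mu<\frac{3-q}{4(q-1)}$ if $\Omega$ is convex and $q<3$, and for $\mu<\beta/2$ if $\Omega$ is a ball or an annulus. In both cases the remainder $\delta^{\mu-\beta}$ is unbounded. For the stationary state constraint problem, the leading term of the gradient was obtained by Lasry and Lions \cite{LL} under geometric restrictions, which Nikitin \cite{Ni} recently removed. Curvature corrections are known for large solutions of the subquadratic stationary equation \cite{LP}.

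When $p>2$, estimate \eqref{old} was proved by Attouchi \cite[Theorem 1.2]{A12}, with an unspecified constant $C_1(p,q,N)$. Profile estimates in one space dimension are given in \cite{A15}, and single point GBU is studied in \cite{AS17}.

Our goal is to find the optimal form of \eqref{old}, including its remainder, under the assumptions of \cite{A12} on the domain and the data. Let $\Omega_s=\{x\in\Omega:\delta(x)<s\}$, and fix $\delta_0\in(0,1)$ such that $\delta\in C^2(\overline{\Omega_{2\delta_0}})$. For $x\in\overline{\Omega_{\delta_0}}$, let $\tilde x$ be the projection of $x$ on $\partial\Omega$, let $\nu=\nabla\delta$ be the inward normal, and let $\nabla_\tau=\nabla-\nu\,\partial_\nu$. We denote by $H=H(\tilde x)$ the sum of the principal curvatures of $\partial\Omega$ (positive for a ball), and we put $b=|\nabla_\tau g(\tilde x)|$. Define
\[
m=2,\quad k=\frac{(3-p)\beta}{2(p-1)(1+2\beta)\kappa^2}\quad\text{if }p\ne3,\qquad
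m=4,\quad k=\frac{\beta}{8(1+4\beta)\kappa^4}\quad\text{if }p=3,
\]
\[
F(s)=\frac{H}{2(p-1)}\,s^2+k\,b^ms^{1+m\beta},\qquad E(s)=s+b^ms^{m\beta}.
\]
Decreasing $\alpha$, we assume that $\alpha\le\beta/2$, and we set $\eps=\alpha/2$. Unless stated otherwise, the positive constants $C,c,\delta_1$ and those implicit in $O(\cdot)$ depend only on $p,q,\alpha,\Omega,M$ and an upper bound for $\|g\|_{C^2}$. The case $T=\infty$ is allowed.

\begin{theor}\label{upper}
There exist $C,\delta_1>0$ such that
\begin{equation}\label{up2}
|\nabla u|\le\kappa\delta^{-\beta}\Big[1+\frac{H}{2(p-1)}\,\delta+k\,b^m\delta^{m\beta}+C\delta^\eps E(\delta)\Big]\qquad\text{in }\Omega_{\delta_1}\times(0,T).
\end{equation}
In particular,
\begin{equation}\label{up1}
|\nabla u|\le\kappa\delta^{-\beta}+C\delta^\sigma\quad\text{in }\Omega\times(0,T),\qquad
\sigma=\begin{cases}\min(\beta,1-\beta)&\text{if }2\le p<3,\\ \min(3\beta,1-\beta)&\text{if }p=3,\\ 1-\beta&\text{if }p>3.\end{cases}
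\end{equation}
If $g$ is locally constant on $\partial\Omega$, one can take $\sigma=1-\beta$ for all $p\ge2$.
\end{theor}

Thus \eqref{old} holds with $C_1=\kappa$, and $C_2$ can be replaced by a quantity which vanishes on the boundary. For $p=2$ and $g=0$ we obtain \eqref{AS} with $\mu=1$, in every domain and for every $q>2$.

Theorem \ref{upper} is a consequence of a two-sided description of the gradient. We shall see that $\nabla u$ is continuous on $\overline\Omega\times(0,T)$. We may therefore define, with values in $(0,\infty]$,
\[
\lambda(x,t)=\Big(\frac{\kappa}{|\nabla u(\tilde x,t)|}\Big)^{1/\beta},\qquad \varrho(x,t)=\delta(x)+\lambda(x,t).
\]

\begin{theor}\label{profile}
There exist $C,\delta_1>0$ such that
\begin{equation}\label{pr1}
|\nabla u-\kappa\varrho^{-\beta}\nu|\le C\qquad\text{in }\Omega_{\delta_0}\times(0,T),
\end{equation}
and, at all points where $\varrho<\delta_1$,
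\begin{equation}\label{pr2}
|\nabla u|=\kappa\varrho^{-\beta}\Big[1+\frac{F(\varrho)-F(\lambda)}{\varrho}+O\big(\varrho^\eps E(\varrho)\big)\Big].
\end{equation}
\end{theor}

Our last result shows that \eqref{up2} is attained. If $T<\infty$, we call $x_0$ a GBU point if $\nabla u$ is unbounded in every neighborhood of $(x_0,T)$. Such points exist, and they lie on $\partial\Omega$ by \eqref{old}.

\begin{theor}\label{sharp}
\begin{enumerate}[(i)]
\item Assume that $T<\infty$. Then $u(t)$ converges in $C^1_{loc}(\Omega)$, as $t\to T$, to a function $u(T)$. For every GBU point $x_0$ and $0<s<\delta_1$,
\begin{equation}\label{final}
|\nabla u(x_0+s\nu,T)|=\kappa s^{-\beta}\Big[1+\frac{H}{2(p-1)}\,s+k\,b^ms^{m\beta}+O\big(s^\eps E(s)\big)\Big].
\end{equation}
\item For any $\Omega$, $g$, $x_0\in\partial\Omega$ and $\eta>0$, there exists $u_0\in C^2(\overline\Omega)$ such that $T<\infty$ and all GBU points lie in $B(x_0,\eta)$.
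\item The constant $\kappa$ in \eqref{up1} cannot be lowered for any GBU solution. The exponent $\sigma$ given by Theorem \ref{upper} cannot be increased, in any domain, if $p\le3$ (whatever $g$ is) or if $g$ is locally constant on $\partial\Omega$ (whatever $p$ is).
\end{enumerate}
\end{theor}

We make no claim of optimality for $\eps$.

As in \cite{LL,AS20}, we first estimate tangential derivatives and then integrate the equation along the normals. The main difficulty is that the tangential second derivatives must be shown to be negligible with respect to $|\nabla u|$, which is the size of the curvature term. This has to be done uniformly in time, with no symmetry of the domain. The equation for these derivatives has a quadratic source term, and direct interpolation bounds it only by a quantity of the same order as the unknown. We gain a small factor by interpolating at a larger distance from the boundary and carrying the result back along the normals (Proposition \ref{second}).

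Section 2 contains preliminary estimates, among them a uniform bound for $\nabla_\tau u$. Second derivatives are estimated in Section 3. We prove Theorems \ref{upper} and \ref{profile} in Section 4, and Theorem \ref{sharp} in Section 5.

\section{Preliminary estimates}

\subsection{Known results and regularity}

We use the following facts. For (P1)--(P3), see \cite[Theorems 1.1, 1.2, Proposition 2.1 and Section 3]{A12} if $p>2$, and \cite{QS,SZ} if $p=2$. The sign conditions on the data in these works are met after adding a constant. For (P4), see \cite{DB,Lie}.
\begin{enumerate}[(P1)]
\item The comparison principle holds for weak sub- and supersolutions which are bounded in $W^{1,\infty}$. In particular $|u|\le C$.
\item There is $t_0>0$, with the same dependence as $C$, such that $T>3t_0$ and $|\nabla u|\le C$ for $t\le3t_0$.
\item $|\nabla u|\le C\delta^{-\beta}$ in $\Omega\times(0,T)$.
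\item Let $G$ be a $C^2$ domain. Let $\nabla v$ and $\Delta_pv$ be bounded in $G\cap B_{2R}$, and let $v$ have $C^2$ boundary values on $\partial G\cap B_{2R}$. Then $\nabla v$ is H\"older continuous in $\overline G\cap B_R$. The exponent and the norm depend only on $N,p,R$, on these bounds, and on the $C^2$ bounds for $\partial G$ and the boundary values.
\end{enumerate}
We also use the standard $W^{2,s}$ and Schauder estimates \cite{GT,LSU}.

\begin{lem}\label{ut}
We have $|u_t|\le C$ for $t\ge t_0$, and $u\ge g-C\delta$ in $\Omega\times(0,T)$.
\end{lem}

\begin{proof}
Let $p>2$. We use scaling, as in \cite[Theorem 1.3]{A12}. For $\mu>1$ close to $1$, set $u^\mu=\mu u(x,\mu^{p-2}t)$. By (P2), $u^\mu$ solves \eqref{pb} on $(0,t_0]$ up to errors $O(\mu-1)$ in the equation and in the data. Comparing $u$ with $u^\mu\pm C(\mu-1)(1+t)$, we get $\|u(t_0+h)-u(t_0)\|_\infty\le Ch$ for small $h>0$. If $p=2$, the same inequality follows from (P2) and parabolic regularity, applied to $u$ minus the harmonic extension of $g$. By comparison, it remains true with $t_0$ replaced by any $t\ge t_0$.

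Next let $\psi(s)=\log(1+As)$ and $\underline u=g-\psi(\delta)$. If $As_1\ge1$, then $\psi'\ge1/(2s_1)$ on $[0,s_1]$. Since $\psi''=-\psi'^2$, for $s_1$ small we have $\underline u\le u_0$ and
\[
|\nabla\underline u|^{2-p}\Delta_p\underline u\ge\psi'^2-C\psi'-C>0\qquad\text{in }\Omega_{s_1}.
\]
For $A$ large, $\underline u\le u$ on $\{\delta=s_1\}$. Hence $\underline u\le u$ in $\Omega_{s_1}$, and the second assertion follows.
\end{proof}

By Lemma \ref{ut} and (P4), $u(t)$ is bounded in a space $C^{1+\alpha_0}(\overline\Omega)$ for $t$ in compact subsets of $[t_0,T)$. By interpolation, $\nabla u$ is H\"older continuous in $(x,t)$ up to the boundary. Since $t_0$ may be decreased, $\nabla u\in C(\overline\Omega\times(0,T))$. Near interior points where $\nabla u\ne0$, the equation is uniformly parabolic and $u$ is smooth. If $g$ is smooth, then $D^2u$ and $u_t$ are also continuous up to the boundary wherever $\nabla u\ne0$.

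\emph{In Sections 2--4 we may and do assume that $g$ is smooth.} Indeed, take smooth $g_n\to g$ in $C^2(\overline\Omega)$, and let $u_n$ be the solution with data $g_n$ and $u_0+g_n-g$. Fix $T'\in(3t_0,T)$. Let $K$ be larger than $\sup_{[0,T']}\|\nabla u\|_\infty$ and than the constant in (P2). Let $T_n\le T'$ be the largest time up to which $\|\nabla u_n\|_\infty\le K$. We have $|u_n-u|\le\|g_n-g\|_\infty$. By (P4) and interpolation, $\nabla u_n-\nabla u\to0$ uniformly on $\overline\Omega\times[t_0,T_n]$, so that $T_n=T'$ for large $n$. Therefore estimates on $u$ and $\nabla u$, whose constants involve $g$ only through $\|g\|_{C^2}$, pass to the limit.

\subsection{The direction of the gradient}

Put $w=|\nabla u|$, $e=\nabla u/w$, $\mathcal A=I+(p-2)e\otimes e$ and $r=q-p+2=1+1/\beta>2$. Where $w>0$, the equation reads
\begin{equation}\label{norm}
w^{2-p}u_t=\mathcal A:D^2u+w^r .
\end{equation}
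Its linearization is $\mathcal P=w^{2-p}\partial_t-\mathcal A:D^2-B\cdot\nabla$, with
\[
B=\big(rw^{r-1}+(p-2)w^{1-p}u_t\big)e+2(p-2)w^{-1}(I-e\otimes e)D^2u\,e .
\]
We have $\mathcal P(\nabla u)=0$, hence $\mathcal Pw\le0$. By Lemma \ref{ut}, for $t>t_0$,
\begin{equation}\label{Pu}
\mathcal Pu=-(r-1)w^r-(p-2)w^{2-p}u_t\le-w^r\qquad\text{where } w\ge C.
\end{equation}

\begin{propo}\label{dir}
We have $|\nabla u-w\nu|\le C$ in $\overline{\Omega_{\delta_0}}\times(0,T)$.
\end{propo}

\begin{proof}
By (P2), it suffices to work in $Q=\overline{\Omega_{\delta_0}}\times[t_0,T']$, with $T'<T$ arbitrary.

\step1 \emph{The tangential part.} Mollify $\nu$ at scale $\delta$ and normalize. This gives a Lipschitz unit vector field $\bar\nu$, smooth for $\delta>0$, with $|\bar\nu-\nu|\le C\delta$ and $|D^2\bar\nu|\le C/\delta$. Set $V=(I-\bar\nu\otimes\bar\nu)\nabla u$ and $K=\max_Q|V|$.

Consider interior points where $w$ is large. We have $\nabla V=(I-\bar\nu\otimes\bar\nu)D^2u+O(w)$. This controls all entries of $D^2u$ except $D^2u(\bar\nu,\bar\nu)$, which is given by \eqref{norm}. Hence
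\[
|D^2u|\le C(|\nabla V|+w^r),\qquad |B|\le C(w^{r-1}+|\nabla V|/w).
\]
Since $\mathcal P(\nabla u)=0$ and $r/(r-1)=1+\beta$, Young's inequality gives
\[
|\mathcal PV|\le C(|D^2u|+w/\delta+|B|w)\le C(|\nabla V|+w^r+\delta^{-1-\beta}).
\]
Using $\mathcal A\ge I$, $|V|\le\min(K,w)$ and $\beta r=1+\beta$, we deduce that
\begin{align*}
\mathcal P|V|^2&\le-|\nabla V|^2+CK(w^r+\delta^{-1-\beta}),\\
\mathcal P\delta^{1-\beta}&\ge\beta(1-\beta)\delta^{-1-\beta}-C\delta^{-\beta}(1+|B|)\ge c\,\delta^{-1-\beta}-Cw^r-C\delta^{-\beta}|\nabla V|/w .
\end{align*}
Let $J=|V|^2+K(A_2u-A_1\delta^{1-\beta})$, and suppose that $K$ is large in terms of $A_1$ and $A_2$. At a maximum point of $J$ in $Q$ we then have $w\ge|V|\ge K/2$. By (P2), (P3) and the boundary condition, $|V|\le C$ on the parabolic boundary of $Q$. So the point is not on this boundary, and $\mathcal PJ\ge0$ there. On the other hand, at this point $CA_1K\delta^{-\beta}|\nabla V|/w\le|\nabla V|^2+CA_1^2\delta^{-1-\beta}$. With \eqref{Pu}, this yields
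\[
\mathcal PJ\le K(C+CA_1-A_2)w^r+(CK-cA_1K+CA_1^2)\delta^{-1-\beta}.
\]
Choose $A_1$ large, then $A_2$ large. The right-hand side is negative if $K$ exceeds a constant. Therefore $K\le C$, and $|\nabla_\tau u|\le|V|+C\delta w\le C$ by (P3).

\step2 \emph{The normal part.} Let $S=\{(x,t)\in Q: w\ge K_1,\ u_\nu\le0\}$, with $K_1$ a large constant. By Step 1, $u_\nu<0$ on $S$. By Step 1, Lemma \ref{ut}, (P2) and (P3), $S$ does not meet the parabolic boundary of $Q$. Since $\mathcal P(w+u)<0$ on $S$, the maximum of $w+u$ over $S$ is attained where $w=K_1$. Thus $w\le C$ wherever $u_\nu\le0$. Elsewhere, $0\le w-u_\nu\le|\nabla_\tau u|\le C$.
\end{proof}

\subsection{The natural length scale}

Define
\[
\ell=(\kappa/w)^{1/\beta}\in(0,\infty],\qquad\text{so that}\qquad w=\kappa\ell^{-\beta},\quad w^{1-r}=\frac{\ell}{(p-1)\beta},\quad \lambda(x,t)=\ell(\tilde x,t).
\]
By (P3), $\delta\le C\ell$. We denote by $\ell_*$ a small constant, which will be decreased finitely many times. If $\ell\le\ell_*$, then $t>3t_0$ by (P2). The equation is invariant under
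\begin{equation}\label{scal}
u\mapsto L^{\beta-1}u\big(Lx,L^{2+(p-2)\beta}t\big),\qquad L>0.
\end{equation}
This transformation multiplies $\nabla u$ by $L^\beta$ and $u_t$ by $L^{q\beta}$, and $q\beta\ge1+\beta$.

The next proof combines a blow-up argument, as in \cite{FPS}, with a choice of point in the spirit of the doubling lemma of \cite{PQS}.

\begin{lem}\label{scale}
If $\ell_0=\ell(x_0,t_1)\le\ell_*$, then $\ell_0/6\le\ell(x,t)\le6\ell_0$ for all $x\in\overline\Omega\cap B(x_0,\ell_0/120)$ and $t\in[t_1-\ell_0^2,t_1]$.
\end{lem}

\begin{proof}
We first claim that
\begin{equation}\label{fixedt}
\ell_0/2\le\ell(\cdot,t_1)\le2\ell_0\qquad\text{in }\overline\Omega\cap B(x_0,\ell_0/20).
\end{equation}
Suppose that this fails along a sequence of solutions and points with $\ell_0\to0$, the bounds on the data being fixed. We omit the index of the sequence and the time. Let $x_1$ minimize $\ell(x)+2|x-x_0|$ over $\overline\Omega$, and let $\ell_1=\ell(x_1)$. Then $\ell_1\le\ell_0$, $|x_1-x_0|\le\ell_0/2$ and $\ell(x)\ge\ell_1-2|x-x_1|$.

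The functions $\ell_1^{\beta-1}(u(x_1+\ell_1X)-u(x_1))$ thus have bounded gradients and bounded $p$-Laplacians for $|X|<1/4$. By (P4), their gradients are equicontinuous up to the boundary for $|X|\le1/8$. Along a subsequence, $\nu(x_1)\to\nu_\infty$ and the rescaled domains converge to a half-space. By Proposition \ref{dir} and Lemma \ref{ut}, the limit function has the form $f(X\cdot\nu_\infty)$, with $f'\ge0$, $f'(0)=\kappa$ and $-(f'^{\,p-1})'=f'^{\,q}$. Hence $f'(s)=\kappa(1+s)^{-\beta}$, which means that
\begin{equation}\label{lin}
\ell(x)=\ell_1+(x-x_1)\cdot\nu_\infty+o(\ell_1)\qquad\text{in }\overline\Omega\cap B(x_1,\ell_1/8).
\end{equation}
Assume that $|x_0-x_1|\ge\ell_1/20$. The point of the segment $[x_1,x_0]$ at distance $\ell_1/20$ from $x_1$ lies within $o(\ell_1)$ of some $x\in\overline\Omega$, because $\partial\Omega$ is $C^2$ and $|x_0-x_1|\to0$. By \eqref{lin}, this $x$ contradicts the minimality of $x_1$. So $|x_0-x_1|<\ell_1/20$, and \eqref{lin} implies \eqref{fixedt}. This contradiction proves the claim.

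Now let $h=\ell_0/120$. By Lemma \ref{ut}, the quotient $(u(x_0+h\nu,t)-u(x_0,t))/h$ varies by $O(\ell_0)$ for $t\in[t_1-\ell_0^2,t_1]$. Use \eqref{fixedt}, Proposition \ref{dir} and the mean value theorem. For each such $t$, we find a point of the segment $[x_0,x_0+h\nu]$ where $\ell_0/3\le\ell\le3\ell_0$. It remains to apply \eqref{fixedt} at this point and at time $t$.
\end{proof}

\section{Estimates of the second derivatives}

\subsection{Local estimates}

Fix $x_0\in\partial\Omega$. Let $\gamma(\xi')$, $\xi'\in\mathbb R^{N-1}$, parametrize $\partial\Omega$ near $x_0=\gamma(0)$ as a graph over the tangent plane. Subscripts denote derivatives, and \emph{the indices $i,j$ always range from $1$ to $N-1$}. The vectors $\tau_i=\gamma_i(0)$ are orthonormal, and $H(x_0)=\nu(x_0)\cdot\sum_i\gamma_{ii}(0)$.

Since $\nu$ is only $C^{1+\alpha}$, we regularize the normal coordinates. Let $\mathcal K$ be an even mollifier on $\mathbb R^{N-1}$ and $\mathcal K_y=y^{1-N}\mathcal K(\cdot/y)$. For $\xi=(\xi',y)$, set
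\[
\Psi(\xi)=\gamma*\mathcal K_y(\xi')+y\,(\nu\circ\gamma)*\mathcal K_y(\xi').
\]
Then $\Psi$ is a $C^{2+\alpha}$ diffeomorphism from a half-ball of fixed size onto a neighborhood of $x_0$ in $\overline\Omega$. It is smooth for $y>0$, and uniformly in $x_0$ we have
\begin{equation}\label{chart}
\Psi=\gamma+y\,\nu\circ\gamma+O(y^2),\qquad |D^n\Psi|\le C_ny^{2+\alpha-n}\quad(n\ge3).
\end{equation}
We only consider points of a smaller concentric half-ball, and we regard $w$ and $\ell$ as functions of $\xi$. Put
\[
v=u\circ\Psi,\qquad \hat v(\xi',y,t)=v(\xi',y,t)-g(\gamma(\xi')).
\]
By Proposition \ref{dir} and (P3), $v_i=O(1)$ and $v_N=w+O(1)$.

Write $X=(D\Psi,\nabla v)$ and $Y=(D^2\Psi,v_t,D^2v)$. Equation \eqref{norm} becomes
\begin{equation}\label{FF}
\mathcal F(X,Y):=\mathsf A(X):D^2v+\mathsf G(X)[D^2\Psi]+w^r-w^{2-p}v_t=0,\qquad w=|D\Psi^{-T}\nabla v|.
\end{equation}
Here $\mathsf A$ is uniformly elliptic. The function $\mathcal F$ is affine in $Y$, and smooth in $X$ for $\nabla v\ne0$. Let
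\[
\mathcal L=\mathsf A:D^2+\mathsf B\cdot\nabla,\qquad \mathsf B=\partial\mathcal F/\partial(\nabla v).
\]
Fix $c_0>0$ so small that, by Lemma \ref{scale}, $\ell$ varies at most by a factor $6$ on $\{|\bar\xi-\xi|\le c_0\ell(\xi,t)\}$ when $\ell(\xi,t)\le\ell_*$. At such a point $(\xi,t)$ we define
\[
\Theta=\ell^{1-\beta}+\sup_{|\bar\xi-\xi|\le c_0\ell}|\nabla_{\xi'}\hat v(\bar\xi,t)|\le C,\qquad Z=\ell/y\ge c .
\]
Finally we set $\chi=1+\alpha-2\beta$.

\begin{lem}\label{local}
There is a constant $\eta>0$ such that, with $\Phi=v_N^{1-\alpha/\beta}+\eta\,y^\alpha v_N$, the following estimates hold at all points where $y>0$ and $\ell\le\ell_*$:
\begin{gather}
|D^2v|\le C\ell^{-1-\beta}Z^{1/4},\qquad |\mathsf B|\le C\ell^{-1}Z^{1/4},\label{La}\\
|\nabla v_i|\le C\Theta\ell^{-1}Z^{1/4},\qquad |D^2v_i|\le C\Theta\ell^{-2}Z^{5/4},\label{Lb}\\
|\mathcal Lv_{ij}|\le C(1+\ell^{-\chi}\Theta^2)\,\ell^{-\beta}y^{\alpha-2},\label{Lc}\\
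\mathcal L\Phi\le-c\,\ell^{-\beta}y^{\alpha-2}.\label{Ld}
\end{gather}
\end{lem}

\begin{proof}
Fix the point, and let $L$ be the value of $\ell$ there. Put $\omega=L^\beta\Theta$, so that $L\le\omega\le CL^\beta$. Rescale $v$ as in \eqref{scal}, replace $\Psi$ by $L^{-1}\Psi(L\,\cdot)$, and keep the same names. Equation \eqref{FF} is unchanged. The new height is $z=y/L\le C$.

By Lemma \ref{scale}, $c\le w\le C$ in a backward cylinder of fixed size around the point, intersected with $\{z\ge0\}$. We shrink this cylinder finitely many times. In it we have
\[
|D^2\Psi|\le CL,\qquad |D^n\Psi|\le C_nL^{1+\alpha}z^{2+\alpha-n}\ \ (n\ge3),\qquad |v_t|\le CL^{1+\beta}.
\]
The boundary values of $v$ have first derivatives $O(L^\beta)$ and second derivatives $O(L^{1+\beta})$. We write $f=O^*(az^s)$ if $|\partial_t^{n'}D^nf|\le C_{n,n'}\,az^{s-n-2n'}$ for all $n,n'\ge0$. The boundary barriers below are not needed if the cylinder stays away from $\{z=0\}$.

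\step1 \emph{Estimate of $D^2v$.} At each time, (P4) shows that \eqref{FF} is a linear elliptic equation with H\"older coefficients and bounded right-hand side. The $W^{2,s}$ estimates, with $s$ large, bound $\nabla v(t)$ in $C^{3/4}$ up to the boundary. Also $v_t$ is bounded. So $\nabla v$ is H\"older continuous in time, and on a parabolic cylinder of radius $z/2$ at height $z$, the function $v$ differs from an affine function of $\xi$ by $O(z^{7/4})$. Applying the interior Schauder estimates repeatedly to this difference, we obtain $D^2v=O^*(z^{-1/4})$ and $\mathsf B=O^*(z^{-1/4})$. This proves \eqref{La}.

\step2 \emph{Estimate of $v_t$.} Given $(\bar\xi,\bar t)$ on $\{z=0\}$, let
\[
\psi=Kz^{3/4}+|\xi-\bar\xi|^{3/4}+\bar t-t.
\]
Take $K$ large. Since $|\xi-\bar\xi|\ge z$, in a small fixed half-cylinder with top center $(\bar\xi,\bar t)$ we have
\[
(w^{2-p}\partial_t-\mathcal L)\psi\ge cKz^{-5/4}-CKz^{-1/2}-Cz^{-5/4}\ge z^{-5/4},
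\]
and likewise $-\mathcal L\psi\ge z^{-5/4}$. The function $v_t$ solves $(w^{2-p}\partial_t-\mathcal L)v_t=0$ and vanishes on $\{z=0\}$. Hence $|v_t|\le CL^{1+\beta}\psi$. Since $(\bar\xi,\bar t)$ is arbitrary, the interior estimates give $v_t=O^*(L^{1+\beta}z^{3/4})$.

\step3 \emph{Estimate of $v_i$.} Differentiating \eqref{FF} with respect to $\xi_l$, $1\le l\le N$, we get
\begin{equation}\label{Lv}
\mathcal Lv_l=w^{2-p}v_{tl}-\frac{\partial\mathcal F}{\partial(D\Psi)}[D\Psi_l]-\mathsf G[D^2\Psi_l]=O^*(Lz^{\alpha-1}).
\end{equation}
From now on the time is that of the given point. Let $\bar\xi$ be as above. The function $v_i-v_i(\bar\xi)$ is $O(\omega)$, and on $\{z=0\}$ it is $O(L^{1+\beta}|\xi-\bar\xi|)$. By \eqref{Lv} and the maximum principle, it is bounded by $C\omega\psi$. The interior elliptic estimates then give
\[
|\nabla v_i|\le C\omega z^{-1/4},\qquad |D^2v_i|\le C\omega z^{-5/4},
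\]
which is \eqref{Lb}.

\step4 \emph{The equation for $v_{ij}$.} We now know that $|\partial_iX|\le C\omega z^{-1/4}$, $|\partial_iY|\le C\omega z^{-5/4}$ and $|Y|\le Cz^{-1/4}$. Differentiate \eqref{FF} twice. Since $\mathcal F_{YY}=0$, we obtain
\[
|\mathcal Lv_{ij}|\le C\big(z^{-1/4}|D^3\Psi|+|D^4\Psi|+|D^2v_t|+\omega^2z^{-3/2}\big)\le C(L^{1+\alpha}+\omega^2)z^{\alpha-2}.
\]
Multiplying by $L^{-3-\beta}$ gives \eqref{Lc}.

\step5 \emph{The barrier.} We have $c\le v_N\le C$. By \eqref{FF} and Step 3, $|v_{NN}|\ge c-CL^\beta z^{-1/4}$, so that $|\nabla v_N|^2\ge c-CL^{2\beta}z^{-1/2}$. As $0<1-\alpha/\beta<1$, it follows from \eqref{Lv} that
\[
\mathcal L\big(v_N^{1-\alpha/\beta}\big)\le C|\mathcal Lv_N|-c|\nabla v_N|^2\le-c+CL^\beta z^{\alpha-2}.
\]
By Step 1 and \eqref{Lv}, we also have
\[
\mathcal L(z^\alpha v_N)\le-cz^{\alpha-2}+Cz^{\alpha-5/4}\le-\tfrac c2z^{\alpha-2}+C.
\]
Choosing first $\eta$ and then $\ell_*$ small, we get $\mathcal L\Phi\le-cz^{\alpha-2}$. Both terms of $\Phi$ scale like $L^{\alpha-\beta}$, so multiplying by $L^{\alpha-\beta-2}$ gives \eqref{Ld}.
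\end{proof}

\subsection{The equation along a normal}

Fix $t$ and $x_0\in\partial\Omega$. Consider the points $x_0+s\nu$, $s>0$, at which $\ell\le\ell_*$, and denote $d/ds$ by a prime. In the chart at $x_0$, such a point has coordinates $\xi'=O(s^2)$, $y=s+O(s^2)$. There $\Psi_i=\tau_i+O(s)$ and $\Psi_{ij}=\gamma_{ij}(0)+O(s^\alpha)$. We have $v_{ln}=D^2u(\Psi_l,\Psi_n)+\nabla u\cdot\Psi_{ln}$, and $s|D^2u|\le C\ell^{-\beta}$ by \eqref{La}. Thus \eqref{Lb} and Proposition \ref{dir} give
\begin{gather}
|D^2u\,\tau_i|\le C\Theta\ell^{-1}Z^{1/4},\qquad |\nabla_\tau u-\nabla_\tau g(x_0)|\le C\Theta,\label{orig1}\\
D^2u(\tau_i,\tau_j)=v_{ij}-w\,\nu\cdot\gamma_{ij}(0)+O(\ell^{\alpha-\beta}).\label{orig2}
\end{gather}

Write $\nabla u=w(\cos\vartheta\,\nu+\sin\vartheta\,\tau)$, where $\tau\perp\nu$ is a unit vector and $0\le\vartheta\le C\ell^\beta$. We use the notation $u_{\tau\nu}=D^2u(\tau,\nu)$, and so on. Then $w'=\cos\vartheta\,u_{\nu\nu}+\sin\vartheta\,u_{\tau\nu}$ and $\ell'=-(p-1)w^{-r}w'$. Eliminating $u_{\nu\nu}$ from \eqref{norm}, we find
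\begin{equation}\label{ode}
\ell'=\Gamma\,(1+w^{-r}\mathcal R),\qquad \Gamma=\frac{(p-1)\cos\vartheta}{1+(p-2)\cos^2\vartheta},
\end{equation}
where
\begin{equation}\label{RR}
\mathcal R=\sum_iu_{\tau_i\tau_i}+\big((p-2)\cos^2\vartheta-1\big)\tan\vartheta\;u_{\tau\nu}+(p-2)\sin^2\vartheta\;u_{\tau\tau}-w^{2-p}u_t .
\end{equation}
For $\lambda\in[0,\infty]$, let $U_\lambda(s)=\kappa\int_0^s(\lambda+s')^{-\beta}ds'$. For all $\lambda,\bar\lambda$,
\begin{equation}\label{UU}
0\le U_0(s)-U_\lambda(s)\le U_0(\lambda),\qquad s\mapsto|U_\lambda(s)-U_{\bar\lambda}(s)|\ \text{ is nondecreasing}.
\end{equation}

\begin{propo}\label{first}
In $\overline{\Omega_{\delta_0}}\times(0,T)$ we have
\begin{equation}\label{f1}
|\ell-\varrho|\le C\varrho^{1+\beta}\le\varrho/2\qquad\text{wherever }\min(\ell,\varrho)\le c.
\end{equation}
Moreover \eqref{pr1} holds, and
\begin{equation}\label{f2}
u(x,t)=g(\tilde x)+U_{\lambda(x,t)}(\delta(x))+O(\delta(x)).
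\end{equation}
Finally, for $x,\bar x\in\partial\Omega$ and $t,\bar t\in[t_0,T)$,
\begin{equation}\label{f3}
\min(\lambda(x,t),c)^{1-\beta}\le C\big(\lambda(\bar x,\bar t)^{1-\beta}+|x-\bar x|+|t-\bar t|\big).
\end{equation}
\end{propo}

\begin{proof}
We have $\Gamma=1+O(\ell^{2\beta})$ and $w^{-r}=O(\ell^{1+\beta})$. Also $\mathcal R=O(\ell^{-1}Z^{1/4})$ by \eqref{orig1}. Hence
\[
|\ell'-1|\le C\ell^{\beta+1/4}s^{-1/4}\qquad\text{where }\ell\le\ell_* .
\]
Let $S$ be small, and suppose that $\ell(s_1)\le S$ for some $s_1\in[0,S]$. On any subinterval of $[0,S]$ where $\ell\le3S$, the oscillation of $\ell(s)-s$ is at most $CS^{1+\beta}\le S/2$. By continuity, it follows that $\ell\le3S$ on all of $[0,S]$, and the oscillation bound holds there.

The choice $s_1=0$, $S=\varrho$ proves \eqref{f1} when $\varrho$ is small. If $\ell$ is small, the choice $s_1=\delta$, $S=\max(\delta,\ell)\le C\ell$ shows that $\varrho\le4S$ is small too. This proves \eqref{f1}. Therefore $w=\kappa\varrho^{-\beta}+O(1)$ everywhere. With Proposition \ref{dir} this gives \eqref{pr1}, and \eqref{f2} follows by integration.

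Set $\lambda=\lambda(x,t)$ and $\bar\lambda=\lambda(\bar x,\bar t)$. The functions $u$, $\nabla_\tau u$ and $u_t$ are bounded. Hence, on each surface $\{\delta=h\}$ with $h\le\delta_0$, $u$ is Lipschitz in $(x,t)$, uniformly in $h$. By \eqref{f2},
\[
U_{\bar\lambda}(h)-U_\lambda(h)\le C(h+|x-\bar x|+|t-\bar t|).
\]
If $h\le\lambda$, then $U_\lambda(h)\le U_h(h)=(2^{1-\beta}-1)U_0(h)$. By \eqref{UU}, the left-hand side is then at least $(2-2^{1-\beta})U_0(h)-U_0(\bar\lambda)$. Taking $h=\min(\lambda,c)$ with $c$ small yields \eqref{f3}.
\end{proof}

\subsection{The tangential second derivatives}

The bound \eqref{Lb} only gives $v_{ij}=O(\ell^{-1})$ at heights comparable to $\ell$, whereas the curvature term in \eqref{orig2} has size $\ell^{-\beta}$. The following estimate is the main step of the paper.

\begin{propo}\label{second}
There exists a constant $R>0$ with the following property. If $x_0\in\partial\Omega$ and $\lambda(x_0,t)\le R$, then, in the chart at $x_0$ and at time $t$,
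\[
|v_{ij}|\le C\ell^{\alpha-\beta},\qquad \Theta^2\le C\ell^{\chi}\qquad\text{for }|\xi'|\le R/2,\ 0<y\le R.
\]
\end{propo}

\begin{proof}
The time is fixed and omitted. Let $\Sigma=\{|\xi'|<R,\ 0<y<R\}$. By \eqref{f3} and \eqref{f1}, we can fix $R$ so small that $\ell\le CR\le\ell_*$ on $\overline\Sigma$. From now on the constants may depend on $R$. Put
\[
\zeta=1-|\xi'|^2/R^2,\qquad \Lambda=1+\max_{i,j}\,\sup_\Sigma\,\zeta^2\ell^{\beta-\alpha}|v_{ij}|.
\]
Since $g$ is smooth, $v\in C^2(\overline\Sigma)$, and so $\Lambda<\infty$.

\step1 We claim that for each $\theta>0$ there is $C_\theta$, independent of $\Lambda$, such that
\begin{equation}\label{gain}
\zeta^2\Theta^2\le(\theta\Lambda+C_\theta)\,\ell^\chi\qquad\text{on }\overline\Sigma .
\end{equation}
Fix $\xi_0\in\overline\Sigma$ and let $L=\ell(\xi_0)$. Recall that $\Theta\le C$ and $\chi<2-2\beta$. So the claim is clear at $\xi_0$ if $\chi\le0$, if $L$ is bounded below in terms of $\theta$, or if $\zeta(\xi_0)\le4c_0L/R$. We exclude these cases.

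Let $(\xi_1',y)$ be a point with $y>0$ within distance $c_0L$ of $\xi_0$. Then $y\le CL$ and $\zeta_1:=\zeta(\xi_1')\ge\zeta(\xi_0)/2$. By \eqref{f1} and \eqref{f3}, we also have $\lambda(\gamma(\xi_1'))\le CL$. For $0<s\le R$ and $a\in\mathbb R^{N-1}$ with $|a|\le1$, set
\[
\phi_s(a)=\hat v\big(\xi_1'+\tfrac14R\zeta_1a,\ s\big).
\]
At the points involved we have $\zeta\ge\zeta_1/2$ and $\ell\ge cs$. Therefore
\begin{equation}\label{D2phi}
|D^2\phi_s|\le C\Lambda s^{\alpha-\beta}.
\end{equation}
By \eqref{f2}, \eqref{chart} and (P3),
\begin{equation}\label{phiU}
\phi_s(a)=U_{\lambda_a}(s)+O(s),\qquad\text{where }\lambda_a=\lambda\big(\gamma(\xi_1'+\tfrac14R\zeta_1a)\big).
\end{equation}

We use an elementary fact. Suppose that $|D^2\phi|\le K$ and $\phi(a)-\phi(0)\le\mu+\mu_1|a|+K|a|^2$ on the unit ball, with $0<\mu\le K$ and $\mu_1\ge0$. Then
\begin{equation}\label{interp}
|\nabla\phi(0)|\le\mu_1+3\sqrt{\mu K}.
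\end{equation}
To see this, take $a$ of length $\sqrt{\mu/K}$ in the direction of $\nabla\phi(0)$.

\emph{Case $y\le L^{1+\beta/4}$.} Since $|\phi_y|\le Cy^{1-\beta}$, \eqref{D2phi} and \eqref{interp} give
\[
|\nabla\phi_y(0)|^2\le C\Lambda y^\chi\le C\Lambda L^{\chi+\chi\beta/4}.
\]

\emph{Case $y>L^{1+\beta/4}$.} Let $h=L^{1-\beta/4}$. As $L$ is small, $y\le h\le R$. By \eqref{phiU} and \eqref{UU},
\[
\phi_h(a)-\phi_h(0)\le U_0\big(\lambda(\gamma(\xi_1'))\big)+Ch\le CL^{1-\beta}.
\]
Hence, by \eqref{D2phi} and \eqref{interp},
\[
|\nabla\phi_h(0)|^2\le C\Lambda L^{1-\beta}h^{\alpha-\beta}=C\Lambda L^{\chi+\beta(\beta-\alpha)/4}.
\]
We now return to the height $y$. By \eqref{phiU}, the monotonicity in \eqref{UU}, and \eqref{D2phi},
\[
\phi_y(a)-\phi_y(0)\le|\phi_h(a)-\phi_h(0)|+Ch\le Ch+|\nabla\phi_h(0)||a|+C\Lambda y^{\alpha-\beta}|a|^2 .
\]
Another application of \eqref{interp} gives
\[
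|\nabla\phi_y(0)|^2\le2|\nabla\phi_h(0)|^2+C\Lambda hy^{\alpha-\beta},\qquad\text{and}\qquad hy^{\alpha-\beta}\le L^{\chi+\beta/2}.
\]

In both cases $\zeta(\xi_0)^2|\nabla_{\xi'}\hat v(\xi_1',y)|^2\le C\Lambda L^{\chi+c}$ for some $c>0$. Since $L$ is small in terms of $\theta$, this proves \eqref{gain}.

\step2 By \eqref{La}, \eqref{Lb} and $\Theta\le C$,
\[
|\mathcal L(\zeta^2v_{ij})-\zeta^2\mathcal Lv_{ij}|\le C\big(|\nabla v_{ij}|+(1+|\mathsf B|)|v_{ij}|\big)\le C\ell^{-2}Z^{5/4}\le C\ell^{-\beta}y^{\alpha-2}.
\]
Combining this with \eqref{Lc} and \eqref{gain}, we get
\[
|\mathcal L(\zeta^2v_{ij})|\le C(1+\theta\Lambda+C_\theta)\,\ell^{-\beta}y^{\alpha-2}\qquad\text{in }\Sigma .
\]
On $\partial\Sigma$ we have $\zeta^2|v_{ij}|\le C$. Indeed, $\zeta=0$ on the lateral side, $v_{ij}=(g\circ\gamma)_{ij}$ on $\{y=0\}$, and \eqref{La} applies on $\{y=R\}$. Moreover $c\le\Phi\le C\ell^{\alpha-\beta}$ on $\overline\Sigma$. By \eqref{Ld} and the maximum principle,
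\[
\zeta^2|v_{ij}|\le C(1+\theta\Lambda+C_\theta)\,\Phi\qquad\text{in }\Sigma .
\]
Thus $\Lambda\le C(1+\theta\Lambda+C_\theta)$, with $C$ independent of $\theta$. Choosing $\theta=1/(2C)$, we obtain $\Lambda\le C$. The bound for $\Theta$ then follows from \eqref{gain}.
\end{proof}

\section{Gradient estimate: proof of Theorems \ref{upper} and \ref{profile}}

\subsection*{Proof of Theorem \ref{profile}}

Estimate \eqref{pr1} was obtained in Proposition \ref{first}. Let $\varrho(x,t)<\delta_1$, with $\delta_1$ small. By \eqref{f1} and Proposition \ref{second}, we may use \eqref{ode} on the whole segment from $x_0=\tilde x$ to $x$, and on this segment
\[
|v_{ij}|\le C\ell^{\alpha-\beta},\qquad \omega:=\ell^\beta\Theta\le C\ell^{(1+\alpha)/2}.
\]
Put $\vartheta_0=b\ell^\beta/\kappa$. By \eqref{orig1}, $\sin\vartheta=\vartheta_0+O(\omega)$. Taylor's formula gives
\[
\Gamma=1-k_0\sin^m\vartheta+O(\sin^{m+2}\vartheta),\qquad k_0=\begin{cases}\frac{3-p}{2(p-1)}&\text{if }p\ne3,\\[1mm] \frac18&\text{if }p=3.\end{cases}
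\]
Note that $k=\beta k_0/((1+m\beta)\kappa^m)$.

We now estimate the terms of \eqref{RR}. By \eqref{orig2}, $\sum_iu_{\tau_i\tau_i}=-Hw+O(\ell^{\alpha-\beta})$ and $u_{\tau\tau}=O(\ell^{-\beta})$. The coefficient of the mixed derivative contains the factor
\[
(p-2)\cos^2\vartheta-1=p-3-(p-2)\sin^2\vartheta=O(\sin^{m-2}\vartheta).
\]
Using \eqref{orig1} and Lemma \ref{ut}, we obtain
\[
w^{-r}\mathcal R=-\frac{H\ell}{(p-1)\beta}+O\big(\ell^{1+\alpha}+(\vartheta_0+\omega)^{m-1}\omega Z^{1/4}\big).
\]
Since $\eps=\alpha/2$ and $m\ge2$, Young's inequality gives
\[
(\vartheta_0+\omega)^{m-1}\omega+(\vartheta_0+\omega)^{m+2}\le C\big(\ell^\eps\vartheta_0^m+\ell^{-(m-1)\eps}\omega^m\big)\le C\ell^\eps E(\ell).
\]
Hence \eqref{ode} becomes
\[
\ell'=1-\frac{H\ell}{(p-1)\beta}-k_0\vartheta_0^m+O\big(\ell^\eps E(\ell)Z^{1/4}\big)=1-\frac{F'(\ell)}\beta+O\big(\ell^\eps E(\ell)Z^{1/4}\big).
\]
By \eqref{f1} and $\eps\le\beta$, we may replace $\ell$ by $\lambda+s$ on the right-hand side. We then integrate over $(0,\delta)$, using $\int_0^\delta(\varrho/s)^{1/4}ds\le C\varrho$. The result is
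\[
\ell=\varrho-\frac{F(\varrho)-F(\lambda)}{\beta}+O\big(\varrho^{1+\eps}E(\varrho)\big).
\]
Since $w=\kappa\ell^{-\beta}$ and $E(\varrho)\le C\varrho^\eps$, this is \eqref{pr2}. \qed

\subsection*{Proof of Theorem \ref{upper}}

Let $\delta$ be small. If $\lambda\ge\delta$, then \eqref{pr1} gives $w\le2^{-\beta}\kappa\delta^{-\beta}+C$, which implies \eqref{up2}. If $\lambda<\delta$, then \eqref{pr2} applies, and
\[
\frac{F(\varrho)-F(\lambda)}\varrho\le\frac{F(\delta)}\delta+CE(\delta)\frac\lambda\delta,\qquad \varrho^{-\beta}\le\delta^{-\beta}\Big(1-c\,\frac\lambda\delta\Big).
\]
As $E(\delta)$ is small, the terms containing $\lambda/\delta$ make a nonpositive total contribution. This proves \eqref{up2}, after decreasing $\delta_1$.

The bracket in \eqref{up2} is always at most $1+C\delta^{\min(1,m\beta)}$. It is at most $1+C\delta$ if $b=0$. The same is true for small $\delta$ if $p>3$, because then $k<0$ and $k+C\delta^\eps\le0$. This gives the stated values of $\sigma$ near the boundary. Away from the boundary, \eqref{up1} follows from (P3). \qed

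\section{Blow-up points: proof of Theorem \ref{sharp}}

(i) By Lemma \ref{ut}, $u(t)$ converges uniformly as $t\to T$. By (P3) and (P4), it converges in $C^1_{loc}(\Omega)$. If $x_0$ is a GBU point, then \eqref{pr1} shows that $\lambda(x_n,t_n)\to0$ along some sequence $(x_n,t_n)\to(x_0,T)$ with $x_n\in\partial\Omega$. By \eqref{f3}, for $t$ close to $T$,
\begin{equation}\label{rate}
\lambda(x_0,t)^{1-\beta}\le C(T-t).
\end{equation}
Letting $t\to T$ in \eqref{pr2}, we obtain \eqref{final}.

\medskip\noindent
(ii) We use concentrated initial data, as in \cite{LiS,AS17}, and a localized form of the argument of \cite[Theorem 1.4]{A12}. Assume that $x_0=0$ and $\nu(0)=e_N$. Fix a nonnegative, nontrivial $\phi\in C_c^\infty(B(e_N/2,1/4))$. For $K$ large and $L$ small, let
\[
u_0(x)=g(x)+KL^{1-\beta}\phi(x/L),\qquad v(\xi,t)=L^{\beta-1}\big(u(L\xi,L^{2+(p-2)\beta}t)-g(0)\big).
\]
Near the origin, $L^{-1}\Omega$ is the region above a graph $\xi_N=f(\xi')$, with $\|f\|_{C^1(\{|\xi'|\le1\})}=O(L)$. Set
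\[
G=\{|\xi'|<1,\ 0<\xi_N-f<1\},\qquad \varphi=\min(1-|\xi'|,\ \xi_N-f,\ 1-\xi_N+f).
\]
In what follows the constants do not depend on $K$ or $L$. We have $\int_G\varphi^{-l}\le C_l$ for $l<1$, and $|v|\le1$ on the bottom of $G$.

Let $I(t)=\int_Gv\varphi^{p-1}$, and use $\varphi^{p-1}$ as a test function. Since $p-1-q\beta>-1$, Young's inequality gives, for a.e.\ $t$,
\[
I'\ge\frac12\int_G|\nabla v|^q\varphi^{p-1}-C\int_G\varphi^{p-1-q\beta}\ge\frac12\int_G|\nabla v|^q\varphi^{p-1}-C.
\]
Integration in the $\xi_N$ direction and H\"older's inequality, with $(p-1)/(q-1)<1$, give
\[
|I|\le C+C\int_G|\nabla v|\le C+C\Big(\int_G|\nabla v|^q\varphi^{p-1}\Big)^{1/q}.
\]
Thus $I'\ge c|I|^q-C$, while $I(0)\ge cK-C$. Fix $K$ so large that $I$ cannot exist beyond time $1$. Then $T\le L^{2+(p-2)\beta}$.

Now take $0\le\phi_1\in C_c^\infty(B(0,\eta))$ with $\phi_1=1$ near $0$. Let $\bar u$ be the solution with initial and boundary data $g+\phi_1$; it does not depend on $L$. For $L$ small, we have $u_0\le g+\phi_1$, and $\nabla\bar u$ is bounded on $\Omega\times(0,T)$. By comparison $u\le\bar u$, with equality on $\partial\Omega\setminus B(0,\eta)$. On this set $u_\nu$ is therefore bounded above, and by Proposition \ref{dir}, $|\nabla u|$ stays bounded there up to time $T$. By \eqref{rate}, this set contains no GBU point.

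\medskip\noindent
(iii) The assertion on $\kappa$ follows from \eqref{final}. Suppose that $p\le3$, that $m\beta<1$, and that $g$ is not locally constant on $\partial\Omega$. Then $k>0$ and $\sigma=(m-1)\beta$, and by (ii) some solution has a GBU point where $b>0$.

In the other cases listed, $\sigma=1-\beta$ and $kb^m\ge0$. Every bounded $C^2$ domain has a boundary point where $H>0$, for instance a point farthest from the origin. By (ii), some solution has a GBU point where $H>0$.

In all cases, \eqref{final} shows that, at the GBU point $x_0$ just obtained,
\[
\lim_{s\to0}s^{-\sigma}\big(|\nabla u(x_0+s\nu,T)|-\kappa s^{-\beta}\big)>0.
\]
An estimate of the form \eqref{up1} with a larger exponent would remain valid at $t=T$, and is therefore impossible. \qed

\end{document}
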